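\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sgrp}{\mathfrak{S}}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eW}{\mathsf{W}}
\newcommand{\eN}{\mathsf{N}}
\newcommand{\eS}{\mathsf{S}}
\newcommand{\eE}{\mathsf{E}}

\title[A short proof of the determinant for the $Q$-enumeration of ASMs]
{A short proof of the determinant for the $Q$-enumeration of alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aigner expressed the $(q^{-1}+2+q)$-enumeration of alternating sign matrices as a binomial determinant. The known proofs of this formula rest either on the operator formula for monotone triangles or on the Izergin--Korepin determinant. We give a short self-contained proof that needs neither. We build the matrix one entry at a time and exhibit a quantity that does not change in the process. Its final value is the weighted enumeration, and a Laplace expansion shows that its initial value is the determinant.
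\end{abstract}

\maketitle

\section{Introduction}

An \emph{alternating sign matrix} (\emph{ASM}) of size $n$ is an $n\times n$ matrix in which the non-zero entries of every row and of every column read $1,-1,1,\ldots,-1,1$; see Figure~\ref{fig: paths} (left). ASMs go back to the work of Robbins and Rumsey \cite{RobbinsRumsey86} on the $\lambda$-determinant. The product formula for their number was conjectured by Mills, Robbins and Rumsey \cite{MRR82} and established by Zeilberger \cite{Zeilberger96}. The \emph{$Q$-enumeration} of ASMs, studied in \cite{MRR83}, is the polynomial
\[
A_n(Q):=\sum_{A}Q^{\mu(A)},
\]
where $A$ ranges over the ASMs of size $n$ and $\mu(A)$ counts the entries $-1$ of $A$.

Two methods have been used to write $A_n(Q)$ as a determinant. The first is due to Kuperberg \cite{Kuperberg96}. It introduces $2n$ spectral parameters, uses the Izergin--Korepin determinant \cite{Izergin87,Korepin82}, whose standard proof combines the Yang--Baxter equation with an interpolation argument, and then removes the parameters in a singular limit. For later variants see \cite{BDZ12,HanYang26}. The second is due to Fischer \cite{Fischer10,Fischer16}. It starts from her operator formula, which counts monotone triangles with an arbitrary bottom row.

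\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.8]
\node at (-4,-2.5) {$\begin{pmatrix}
0&1&0&0\\ 1&-1&0&1\\ 0&0&1&0\\ 0&1&0&0
\end{pmatrix}$};
\node at (-0.9,-2.5) {$\leftrightarrow$};
\foreach \k in {1,...,4}{
  \draw[gray] (0.2,-\k) -- (4.8,-\k);
  \draw[gray] (\k,-0.2) -- (\k,-4.8);
}
\begin{scope}[line width=0.06cm, rounded corners=5pt]
\draw (0.2,-1) -- (2,-1) -- (2,-2) -- (4,-2) -- (4,-4.8);
\draw (0.2,-2) -- (1,-2) -- (1,-3) -- (3,-3) -- (3,-4.8);
\draw (0.2,-3) -- (1,-3) -- (1,-4) -- (2,-4) -- (2,-4.8);
\draw (0.2,-4) -- (1,-4) -- (1,-4.8);
\end{scope}
\draw[red, dashed, thick] (0.5,-4.5) -- (0.5,-2.5) -- (2.5,-2.5)
  -- (2.5,-1.5) -- (4.5,-1.5) -- (4.5,-0.5);
\end{tikzpicture}
\end{center}
\caption{An ASM of size $4$ and its marked edges, drawn as osculating paths. The dashed line crosses the front just before the vertex $(2,3)$ is visited.}
\label{fig: paths}
\end{figure}

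Our subject is the following theorem of Aigner. The determinant in it, which is called $d_{n,1}(0,q)$ in \cite{Aigner21}, was found by Fischer \cite{Fischer18} in the case where $q$ is a primitive third root of unity.

\begin{thm}[{\cite[Theorem 1.1]{Aigner21}}]
\label{thm: main}
For every positive integer $n$,
\[
A_n(q^{-1}+2+q)=\det_{1\leq i,j\leq n}\left(\binom{i+j-2}{j-1}\frac{1-(-q)^{j-i+1}}{1+q}\right).
\]
\end{thm}

Both sides are Laurent polynomials in $q$. We treat $q$ as an indeterminate, which covers every non-zero value of $q$, including $-1$. Aigner gives two proofs, one by each of the above methods, and deduces the $1$-, $2$- and $3$-enumeration of ASMs by condensation.

The proof presented here works directly with the matrices. We attach a power series to each of the $n$ osculating paths of a partially built ASM and combine these series by a multilinear form. When one more entry is filled in, the total weight is preserved. For a single path this is the distributive law, and for two touching paths it holds because a symmetric function has antisymmetriser zero. No Yang--Baxter equation, interpolation, limit or binomial summation is needed.

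The two-path rule is a version of the coordinate Bethe ansatz \cite{Bethe31,Lieb67}, which Brak and Galleas \cite{BrakGalleas13} applied to osculating paths. The last step of the proof is a known antisymmetriser lemma \cite{AFKNT20,FischerSchreierAigner24}, whose short proof we include. Our contribution is the conservation argument, which takes over the role of the operator formula and of the Izergin--Korepin determinant.

Section~\ref{sec: paths} contains this argument, and Section~\ref{sec: det} completes the proof of Theorem~\ref{thm: main}. These two sections rely on no outside results. In Section~\ref{sec: connections} we compare the proof with the earlier ones.

\section{A formula for the $Q$-enumeration using osculating paths}
\label{sec: paths}

Throughout, $Q=q^{-1}+2+q$ and all formal power series have coefficients in $\Q(q)$. Square brackets denote the extraction of a coefficient, and
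\[
\AS\, F(x_1,\ldots,x_n):=\sum_{\sigma\in\Sgrp_n}\sgn(\sigma)F(x_{\sigma(1)},\ldots,x_{\sigma(n)})
\]
is the antisymmetriser of $F$. Let $y=cx+\cdots$ be a power series in $x$ without constant term, to be chosen in Section~\ref{sec: det}, and put
\[
u:=1+y,\qquad v:=\frac{y}{1+Qy}.
\]
For power series $f_1,\ldots,f_n$ in $x$ we define the multilinear form
\[
\langle f_1,\ldots,f_n\rangle:=[x_1^0x_2^1\cdots x_n^{n-1}]\;
\AS\left(\prod_{i=1}^n f_i(x_i)\prod_{1\leq i\leq j\leq n}\bigl(u(x_j)-v(x_i)\bigr)\right).
\]

\begin{lem}
\label{lem: form}
The form has the following properties.
\begin{enumerate}[(a)]
\item For every power series $g$ and any two neighbouring positions,
\[
\langle\ldots,ug,g,\ldots\rangle=\langle\ldots,g,vg,\ldots\rangle.
\]
\item If some $f_p$ is divisible by $x^n$, then $\langle f_1,\ldots,f_n\rangle=0$.
\item If $f_p=c_px^{p-1}+(\text{higher terms})$ for all $p$, then $\langle f_1,\ldots,f_n\rangle=c_1\cdots c_n$.
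\end{enumerate}
\end{lem}

\begin{proof}
(a) Let the positions be $p$ and $p+1$. Apart from its factor $u(x_{p+1})-v(x_p)$, the double product is symmetric in $x_p$ and $x_{p+1}$. In the difference of the two sides it is multiplied by $g(x_p)g(x_{p+1})\bigl(u(x_p)-v(x_{p+1})\bigr)$ and by factors involving neither variable. The result is symmetric in $x_p$ and $x_{p+1}$, so its antisymmetriser is zero.

(b) Every term of the antisymmetriser is divisible by the $n$-th power of some variable.

(c) The double product has constant term $1$. Hence the argument of $\AS$ is $c_1\cdots c_n\,x_1^0x_2^1\cdots x_n^{n-1}$ plus terms of larger total degree.
\end{proof}

We use the standard encoding of ASMs on a square grid. The vertices $(i,j)$, $1\leq i,j\leq n$, are arranged like matrix entries. Each vertex has four edges $\eW,\eN,\eS,\eE$, named after the compass directions, so there are $n$ external edges on each side of the grid. Given an ASM, we \emph{mark} a horizontal edge if the entries of its row to its left sum to $0$, and a vertical edge if the entries of its column above it sum to $1$. ASMs are exactly the matrices whose partial row and column sums are $0$ or $1$ and whose complete sums are $1$. They therefore correspond bijectively to the markings such that
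\begin{enumerate}[(i)]
\item the marked external edges are those on the left and at the bottom, and
\item at each vertex, the number of marked edges among $\eW,\eN$ equals the number among $\eS,\eE$.
\end{enumerate}
The entry at a vertex is $-1$ if and only if $\eN$ and $\eE$ are its only marked edges. The marked edges form $n$ osculating paths, as in Figure~\ref{fig: paths} (right).

\begin{prop}
\label{prop: sweep}
We have $\langle1,\ldots,1\rangle=c^{\binom n2}A_n(Q)$.
\end{prop}

\begin{proof}
Visit the vertices row by row from the top, and each row from left to right. The \emph{front} is the sequence of $2n$ edges crossed by the staircase line that separates the visited vertices from the others. Initially it consists of the left external edges, from bottom to top, followed by the top external edges, from left to right. The edges $\eW,\eN$ of the next vertex are always consecutive in the front, and visiting that vertex replaces them by $\eS,\eE$, in this order.

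At any stage, a \emph{state} is a marking of the edges that have belonged to the front so far, such that all left and no top external edges are marked and (ii) holds at the visited vertices. By (ii), a state has exactly $n$ marked edges in the front. We label them as follows. If the $p$-th of them is an edge of the vertex $(i,j)$, its label $f_p$ is
\[
\eW:\ (1+y)g,\qquad \eN:\ (1+Qy)g,\qquad \eS:\ g,\qquad \eE:\ yg,
\]
where
\[
g=g_{i,j,p}:=\frac{y^{j-1}}{(1+y)^{j}\,(1+Qy)^{i+p-n-1}}.
\]
An edge shared by two vertices gets the same label from both, because $(1+y)g_{i,j+1,p}=yg_{i,j,p}$ and $(1+Qy)g_{i+1,j,p}=g_{i,j,p}$. The \emph{weight} of the state is $Q^{\mu}\langle f_1,\ldots,f_n\rangle$, where $\mu$ counts the visited vertices at which only $\eN$ and $\eE$ are marked.

We claim that the weight of a state is the sum of the weights of its extensions to the next vertex $(i,j)$. The marked edges that stay in the front keep their index $p$, and hence their label. There are four cases.
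\begin{itemize}
\item \emph{Neither $\eW$ nor $\eN$ is marked.} There is one extension, and it has the same weight.
\item \emph{Only $\eW$ is marked.} We mark either $\eS$ or $\eE$. The claim follows by linearity from
\[
(1+y)g=g+yg.
\]
\item \emph{Only $\eN$ is marked.} We mark either $\eS$ or $\eE$, and the second choice increases $\mu$ by one. The claim follows by linearity from
\[
(1+Qy)g=g+Q\cdot yg.
\]
\item \emph{Both are marked}, say with indices $p$ and $p+1$. The only extension marks both $\eS$ and $\eE$. With $g=g_{i,j,p}$ we have $g_{i,j,p+1}=g/(1+Qy)$. So $\eW,\eN$ have the labels $ug,g$, and $\eS,\eE$ have the labels $g,vg$. The claim is Lemma~\ref{lem: form}(a).
\end{itemize}
Thus the total weight of all states is the same at the beginning and at the end.

At the beginning there is one state. Its $p$-th marked edge is the edge $\eW$ of $(n+1-p,1)$, which has label $1$. So the total weight is $\langle1,\ldots,1\rangle$.

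At the end the front consists of the bottom external edges, from left to right, followed by the right external edges. A marked edge on the right has a label $yg_{i,n,p}$, which is divisible by $x^n$, so a state with such an edge has weight $0$ by Lemma~\ref{lem: form}(b). In the remaining states all $n$ bottom edges are marked, so these states are precisely the ASMs. Their labels are $f_p=g_{n,p,p}=c^{p-1}x^{p-1}+\cdots$. By Lemma~\ref{lem: form}(c), the ASM $A$ has weight $c^{\binom n2}Q^{\mu(A)}$.
\end{proof}

\section{From the antisymmetriser to the determinant}
\label{sec: det}

It remains to evaluate $\langle1,\ldots,1\rangle$. The next lemma and its inductive proof are known; see \cite{AFKNT20}, \cite[Section 4]{FischerSchreierAigner24} and the references in \cite[Section 1]{FischerReibnegger26}.

\begin{lem}
\label{lem: antisym}
For elements $a_1,\ldots,a_n,b_1,\ldots,b_n$ of a commutative ring,
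\[
\sum_{\sigma\in\Sgrp_n}\sgn(\sigma)\prod_{1\leq i\leq j\leq n}\bigl(a_{\sigma(j)}-b_{\sigma(i)}\bigr)
=\det_{1\leq i,j\leq n}\bigl(a_i^j-b_i^j\bigr).
\]
\end{lem}

\begin{proof}
The case $n=1$ is clear. For $n>1$ let $P(z)=\prod_{i=1}^n(z-b_i)$, and group the terms on the left by $r=\sigma(n)$. The factors with $j=n$ have product $P(a_r)$, so by induction the sum is
\[
\sum_{r=1}^n(-1)^{n-r}P(a_r)\det_{i\neq r,\; j<n}\bigl(a_i^j-b_i^j\bigr).
\]
This is the Laplace expansion of the determinant on the right after its last column has been replaced by the column with entries $P(a_i)=P(a_i)-P(b_i)$. Since $P$ is monic of degree $n$, the replacement only adds to the last column a linear combination of the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Choose $y=\frac{x}{(1+q)(1-x)}$, so that $c=\frac1{1+q}$. From $Q=\frac{(1+q)^2}{q}$ we get $1+Qy=\frac{q+x}{q(1-x)}$, and therefore
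\[
u=c\,(q+X),\qquad v=c\,(q+Y),\qquad\text{where}\quad X=\frac1{1-x},\quad Y=\frac{-q}{1+x/q}.
\]
Hence $u(x_j)-v(x_i)=c\bigl(X(x_j)-Y(x_i)\bigr)$. Proposition~\ref{prop: sweep} and Lemma~\ref{lem: antisym} give
\[
c^{\binom n2}A_n(Q)=c^{\binom{n+1}2}\,[x_1^0x_2^1\cdots x_n^{n-1}]\det_{1\leq i,j\leq n}\bigl(X(x_i)^j-Y(x_i)^j\bigr).
\]
The variable $x_i$ occurs only in row $i$, so we can extract the coefficient row by row and obtain
\[
A_n(Q)=\det_{1\leq i,j\leq n}\left(\frac{[x^{i-1}](X^j-Y^j)}{1+q}\right).
\]
By the binomial series, $[x^{i-1}]X^j=\binom{i+j-2}{j-1}$ and $[x^{i-1}]Y^j=(-q)^{j-i+1}\binom{i+j-2}{j-1}$.
\end{proof}

\section{Connections to earlier proofs}
\label{sec: connections}

The first proof in \cite{Aigner21} passes through the weighted operator formula \cite{Fischer10}, its constant term version \cite{FischerRiegler15}, an antisymmetriser identity in $2n$ variables \cite{Fischer18,FonsecaZinnJustin08}, a confluent limit and a binomial identity. The second proof there transforms a determinant of Behrend, Di Francesco and Zinn-Justin \cite{BDZ12}, which comes from the homogeneous limit of the Izergin--Korepin formula.

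The shortest earlier route to such a determinant that we know of is the one of Fischer and Schreier-Aigner \cite{FischerSchreierAigner23,FischerSchreierAigner24}; for $Q=1$ it is summarised in \cite[Sections 1 and 2]{FischerReibnegger26}. It first establishes an antisymmetriser form of the operator formula, then applies Lemma~\ref{lem: antisym}, and finally lets all variables coincide. We keep Lemma~\ref{lem: antisym} from this route. Moreover, the statement of Proposition~\ref{prop: sweep} is, up to a change of variables, the operator formula for the bottom row $1,\ldots,n$. Indeed, substituting $Qy(x_i)$ for each $x_i$ turns the factor $Q+(Q-1)x_i+x_j+x_ix_j$ of the constant term version into
\[
Q\bigl(1+Qy(x_i)\bigr)\bigl(u(x_j)-v(x_i)\bigr).
\]

The simplification lies in how this statement is proved. The operator formula is obtained by solving the recursion for monotone triangles, in which a whole row is summed over at once. This calls for summation operators, their extension to rows that are not increasing, and a cancellation argument for coinciding entries. In Proposition~\ref{prop: sweep} only one vertex changes at a time. At most two paths are then involved, and each step is the distributive law or Lemma~\ref{lem: form}(a). The free choice of $y$ also removes the matrix manipulations at the end, since the entries in Theorem~\ref{thm: main} appear directly as the coefficients of $(X^j-Y^j)/(1+q)$.

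Finally, several ingredients have familiar relatives. The labels are plane waves, and Lemma~\ref{lem: form}(a) is the two-particle condition of the Bethe ansatz. Brak and Galleas \cite{BrakGalleas13} impose this condition to obtain a constant term formula for osculating paths, and symmetry in two neighbouring variables is also the mechanism behind the operator formula \cite{Fischer10}. The form $\langle f_1,\ldots,f_n\rangle$ is a coefficient of a shuffle product of the type introduced by Feigin and Odesskii \cite{FeiginOdesskii97}. Sweeping through one row is analogous to the Pieri and Cauchy identities for Borodin's symmetric rational functions \cite{Borodin17}, which are derived there from the Yang--Baxter equation.

\end{document}
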